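# Eu–Eu pair correlation in Pb₁₋ₓEuₓTe from a sum rule for the magnetization curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area above the low-temperature magnetization curve of a dilute antiferromagnet, taken from half the field of the first pair step up to saturation, is shown to count the exchange bonds. The relation holds for every spatial distribution and for clusters of every size. It is an equality for singles, pairs and open triplets, and a two-sided bound in general. One side extends to any temperature, any number of exchange constants and any anisotropy. The sum rule is applied to the published fits to the magnetization of Pb₁₋ₓEuₓTe with $x=1.9$, 2.6 and 6.0%. If the dominant exchange constant $J$ couples nearest neighbors, every Eu distribution that reproduces these curves in the single-$J$ model has at least 1.24, 1.35 and 1.19 times the random number of bonds. If $J$ couples next-nearest neighbors, the factors are confined to 2.48–2.84, 2.71–3.17 and 2.38–2.73. We obtain the minimum strength that other interactions would need in order to imitate this excess. The reported Curie-Weiss temperatures turn out to be too small for any distribution with purely antiferromagnetic, isotropic exchange.

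## I. INTRODUCTION

In the dilute magnetic semiconductor Pb₁₋ₓEuₓTe, Eu²⁺ ions with spin $S=7/2$ occupy a fraction $x$ of the sites of an fcc lattice. From magnetization steps (MSTs) at 20 mK, ter Haar *et al.* [1] obtained the dominant antiferromagnetic (AF) exchange constant, $J/k_B=-0.264\pm0.018$ K. They tentatively identified it with the nearest-neighbor (NN) constant $J_1$ rather than the next-nearest-neighbor (NNN) constant $J_2$. They also concluded that the Eu ions bunch together.

The measure of bunching in Ref. 1 was a local concentration $x_L$, found by simulating a random alloy and adjusting its concentration. Clusters up to quartets were treated exactly, and larger ones by an empirical ramp. Later work extended the exact treatment to quintets, but still assumed a form for the distribution and approximated the remainder [2,3]. Such a fit exhibits one model that accounts for the data. It does not say what must be true of all distributions that do so. Nor does it bound the effects of omitted interactions. The latter point matters because large single-ion splittings were later proposed for this material on the basis of its specific heat [4].

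The present paper replaces the fit parameter by rigorous bounds on the Eu–Eu pair correlation, which is equivalent to the Warren-Cowley short-range-order parameter [5]. The bounds need only one integral of the magnetization curve.

The mathematical input is an eigenvalue inequality for spins 1/2, conjectured by Apte, Parekh and Sud [6] and proved by Bakshi, Basu, Kothari and Li [7]. What is added here is the resulting sum rule for spin $S$, its converse, the control of temperature and other interactions, and the consequences for Pb₁₋ₓEuₓTe. No new measurements are reported. The value of $J$ is not refined, and its identity is not settled.

## II. THEORY

### A. The sum rule

Consider $N$ spins $S$ at arbitrary positions, in thermal equilibrium, with

$$\mathcal H=-2\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j+V-g\mu_BH\sum_iS_i^z .\tag{1}$$

The $J_{ij}$ may have either sign and any range, provided that no AF constant exceeds $|J|$ in magnitude. The term $V$ is any field-independent Hermitian operator. It may contain crystal fields, dipolar interactions, or exchange terms left out of the first sum. The single-$J$ model has $V=0$ and only one exchange constant.

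Let $h=g\mu_BH/|J|$ and $m=M/M_0$, where $M_0$ is the saturation magnetization. The MSTs from pairs are at $h=2,4,\dots,4S$. Define

$$I(h)=\int_h^\infty(1-m)\,dh',\qquad z_A=\frac{I(1)}{2S},\qquad \bar z=\frac2N\sum_{i<j,\ J_{ij}<0}\frac{|J_{ij}|}{|J|}.\tag{2}$$

The quantity $z_A$ is measurable. In the single-$J$ model, $\bar z$ is the mean number of bonds attached to an ion. We shall prove two statements.

**(a) Upper bound on the area.** For every arrangement of the ions, every temperature and every $\delta\ge0$,

$$I(1+\delta)\le 2S\,\bar z+I_V(\delta).\tag{3}$$

Here $I_V$ is the same integral for the same ions when the first sum in Eq. (1) is removed.

**(b) Two-sided bound.** In the single-$J$ model at $T=0$, for every arrangement of the ions on the fcc lattice,

$$z_A\le\bar z\le\frac{4S}{4S-1}\,z_A\qquad(J=J_2),\tag{4}$$

$$z_A\le\bar z\le\frac32\,\frac{4S}{4S-1}\,z_A\qquad(J=J_1).\tag{5}$$

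The equality $\bar z=z_A$ holds whenever each cluster is a single or is complete bipartite. The latter means that it splits into two groups, with all bonds between the groups present and none within them. Pairs, open triplets (OTs), star quartets and squares are of this kind.

For $S=7/2$ the factors on the right are 14/13 and 21/13. None of these statements requires $x$ to be below the percolation threshold.

### B. Area and energy

Energies are measured in units of $|J|$, and $\tau=k_BT/|J|$. Let $|{\uparrow}\rangle$ be the fully polarized state, and put

$$K=\sum_i(S-S_i^z),\qquad w_{ij}=2(S^2-\mathbf S_i\cdot\mathbf S_j)\ge0,$$

$$W=\sum_{i<j}\frac{-J_{ij}}{|J|}\,w_{ij},\qquad U=\frac{\langle{\uparrow}|V|{\uparrow}\rangle-V}{|J|}.$$

Up to a constant, $-\mathcal H/|J|$ equals $W+U-hK$. The function

$$\Phi(h)=\tau\ln{\rm Tr}\exp[(W+U-hK)/\tau]$$

has derivative $-\langle K\rangle=-NS(1-m)$. It vanishes as $h\to\infty$, because $|{\uparrow}\rangle$ is the only state with $K=0$ and the expectation of $W+U$ in it is zero. This gives the usual thermodynamic relation

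$$NS\,I(h)=\Phi(h).\tag{6}$$

At $T=0$, $\Phi(h)$ is the largest eigenvalue of $W+U-hK$.

### C. Upper bound on the area

We start with the inequality of Ref. 7. The proof below is the induction of that paper, rewritten with singlet projectors.

Place spins 1/2 on the vertices of a simple graph with $p$ edges. For an edge $e=uv$, let $\Pi_e=\frac14-\mathbf s_u\cdot\mathbf s_v$ be the singlet projector, and let $L=2\sum_e\Pi_e$. The claim is that on states with $k$ reversed spins

$$L\le p+k.\tag{7}$$

For $k=0$, $L$ vanishes. Suppose that Eq. (7) holds for $k-1$ on all graphs. Let $L\psi=\lambda\psi$ with $\lambda>0$ and $k$ reversed spins. Choose the edge $e$ for which $\|\Pi_e\psi\|$ is largest, and put $\phi=\Pi_e\psi\neq0$. Then $\lambda\|\phi\|^2=\langle\phi|L|\psi\rangle$, and the right side has three parts.

1. The edge $e$ contributes $2\|\phi\|^2$.
2. Let $r$ edges share one vertex with $e$. For such an edge $f$, $\Pi_e\Pi_f\Pi_e=\Pi_e/4$, so $\|\Pi_f\phi\|=\|\phi\|/2$. It contributes at most $2\|\Pi_f\phi\|\,\|\Pi_f\psi\|\le\|\phi\|^2$.
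3. The other $p-1-r$ edges give an operator $L'$ that commutes with $\Pi_e$, so they contribute $\langle\phi|L'|\phi\rangle$. The state $\phi$ is a singlet on $e$ times a state of the other spins with $k-1$ reversals. By induction this part is at most $(p-r+k-2)\|\phi\|^2$.

The three parts add up to $\lambda\le p+k$, which proves Eq. (7).

Now represent each spin $S$ by the symmetric states of $2S$ spins 1/2. Then $w_{ij}$ is the sum of $2\Pi_e$ over the $4S^2$ edges that join the constituents of $i$ to those of $j$, and $K$ counts the reversed constituents. Since $L$ commutes with $K$, Eq. (7) gives, for any set $G$ of $|G|$ bonds, the operator inequality

$$\sum_{ij\in G}w_{ij}\le4S^2|G|+K.\tag{8}$$

To include unequal exchange constants, let $G_t$ be the set of bonds with $-J_{ij}/|J|>t$. Ferromagnetic bonds contribute negative semidefinite terms to $W$ and can be dropped. Hence

$$W\le\int_0^1dt\sum_{ij\in G_t}w_{ij}\le2S^2N\bar z+K.$$

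It follows that

$$W+U-(1+\delta)K\le2S^2N\bar z+U-\delta K.$$

If $X\le Y$, the ordered eigenvalues obey the same inequality, so ${\rm Tr}\,e^X\le{\rm Tr}\,e^Y$. Together with Eq. (6), this proves Eq. (3).

For $V=0$, $I_V(0)=\tau\ln(2S+1)/S$. Therefore

$$z_A\le\bar z+\frac{\tau\ln(2S+1)}{2S^2}.\tag{9}$$

At $T=0$ this is the left inequality in Eqs. (4) and (5).

### D. Lower bound on the area

Consider the single-$J$ model, and first a connected cluster whose $p\ge1$ bonds all join a group $A$ to a group $B$. Let the group sizes be $n_A\ge n_B$.

We use the trial state familiar from the work of Lieb and Mattis [8]. Each group has its maximum spin, and the two are coupled to total spin $(n_A-n_B)S$, with maximum projection along the field. In this state $K=2Sn_B$ and $\mathbf S_A\cdot\mathbf S_B=-n_BS(n_AS+1)$. The state is symmetric within each group, so every bond has $\langle\mathbf S_i\cdot\mathbf S_j\rangle=-S^2-S/n_A$. Thus

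$$\Phi(1)\ge\langle W-K\rangle=4S^2p-2S\left(n_B-\frac p{n_A}\right).\tag{10}$$

For a complete bipartite cluster, $p=n_An_B$. Equations (8) and (10) then give $\Phi(1)=4S^2p$, which is the equality stated in (b).

In general, connectedness implies $p\ge n_A+n_B-1$. Hence $n_B\le(p+1)/2$ and $p\ge n_A$. The bracket in Eq. (10) is then at most $(p-1)/2$, and

$$\Phi(1)\ge(4S^2-S)\,p.\tag{11}$$

For an arbitrary arrangement, divide the ions into two groups and delete all bonds within a group. Since $w_{ij}\ge0$, this cannot increase $\Phi$. Adding Eq. (11) over the resulting clusters shows that it holds for the whole sample, with $p$ the number of bonds between the groups.

Label the fcc sites by integers $(a,b,c)$ with even sum.

- An NNN bond changes one coordinate by 2. Dividing the sites by the parity of $\lfloor a/2\rfloor+\lfloor b/2\rfloor+\lfloor c/2\rfloor$ retains every bond, so $p=N\bar z/2$. This proves Eq. (4).
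- An NN bond changes the parity of exactly two coordinates. Of the three divisions by the parity of $a$, $b$ or $c$, each bond survives in two. One division therefore retains at least 2/3 of the bonds. This proves Eq. (5).

The factor 3/2 cannot be reduced. For $n$ mutually coupled spins with total spin $S_T$ and maximum projection,

$$W-K=n^2S^2-S_T^2.\tag{12}$$

A tetrahedron therefore has $\Phi(1)=16S^2$, or exactly $\bar z=\frac32z_A$.

### E. Single-ion anisotropy

The last term of Eq. (3) has a simple bound when $V=\sum_iV_i$ is a single-ion anisotropy of any symmetry. Let $\Delta_i|J|$ be the overall splitting of $V_i$, and let $\Delta$ be the rms value of $\Delta_i$.

Take a state of ion $i$ whose overlap with the polarized state has modulus $\cos\vartheta$. The difference of the projectors on these two states has nonzero eigenvalues $\pm\sin\vartheta$. The two expectations of $V_i/|J|$ thus differ by at most $\Delta_i\sin\vartheta$. Also, $\langle S-S_i^z\rangle\ge\sin^2\vartheta$. Since $\Delta_i\sin\vartheta-\delta\sin^2\vartheta\le\Delta_i^2/4\delta$, at $T=0$

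$$I_V(\delta)\le\frac{\Delta^2}{4S\delta}.\tag{13}$$

## III. INPUT DATA

The sum rule is meant to be applied directly to a measured curve. We did not have the numerical data of Ref. 1. Instead we use the two simulated curves per sample, one for each identity of $J$, that were reported there to match the data. These curves serve only as representations of the measurements, and the distributions used to generate them are not assumed to be real. **All the numerical limits below are conditional on the accuracy of those fits**, for which no residuals were given.

We take the curves at $T=0$. At 20 mK the thermal term in Eq. (9) is below 0.007.

Let $P_1$ be the fraction of singles. Let $n_2$, $n_{\rm OT}$, $n_{\rm CT}$ and $n_4$ be the numbers per ion of pairs, open triplets, closed triplets (CTs) and quartets. With $q=1-x_L$, the standard perimeter polynomials [9] give for the $J_1$ fits

$$P_1=q^{12},\quad n_2=6x_Lq^{18},\quad n_{\rm OT}=x_L^2(12q^{23}+30q^{24}),\quad n_{\rm CT}=8x_L^2q^{22},$$

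$$n_4=x_L^3(2q^{24}+27q^{26}+48q^{27}+96q^{28}+144q^{29}+158q^{30}).$$

For the $J_2$ fits they give

$$P_1=q^{6},\quad n_2=3x_Lq^{10},\quad n_{\rm OT}=x_L^2(12q^{13}+3q^{14}),\quad n_{\rm CT}=0,$$

$$n_4=x_L^3(8q^{15}+51q^{16}+24q^{17}+3q^{18}).$$

The fraction of ions in larger clusters is $P_o=1-P_1-2n_2-3(n_{\rm OT}+n_{\rm CT})-4n_4$.

For $S=7/2$, $\Phi(1)$ is 49 for a pair, 98 for an OT and, by Eq. (12), 110 for a CT. Every quartet contains a string or a star through all four ions, and its bonds are a subset of those of a tetrahedron. Equations (10) and (12) therefore place its value $\Phi_4$ between 143.5 and 196.

For the larger clusters the fits use $1-m=\frac45(1-h/35)$ up to $h=35$. The area of this ramp from $h=1$ is 13.21. Thus

$$z_A=\frac2{49}\left(49n_2+98n_{\rm OT}+110n_{\rm CT}+\Phi_4n_4\right)+\frac{13.21}{7}P_o .\tag{14}$$

**Table I.** Areas of the fitted curves. The range of $z_A$ corresponds to the range of $\Phi_4$.

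| $x$ (%) | fit | $x_L$ (%) | $P_1$ | $n_2$ | $n_{\rm OT}$ | $n_{\rm CT}$ | $n_4$ | $P_o$ | $z_A$ |
|---|---|---|---|---|---|---|---|---|---|
| 1.9 | $J_1$ | 2.5 | 0.7380 | 0.0951 | 0.0144 | 0.0029 | 0.0036 | 0.0057 | 0.292–0.300 |
| 1.9 | $J_2$ | 4.7 | 0.7491 | 0.0871 | 0.0176 | 0 | 0.0041 | 0.0076 | 0.283–0.292 |
| 2.6 | $J_1$ | 3.8 | 0.6282 | 0.1135 | 0.0242 | 0.0049 | 0.0086 | 0.0231 | 0.440–0.458 |
| 2.6 | $J_2$ | 7 | 0.6470 | 0.1016 | 0.0282 | 0 | 0.0091 | 0.0288 | 0.424–0.443 |
| 6.0 | $J_1$ | 7.7 | 0.3823 | 0.1092 | 0.0373 | 0.0081 | 0.0218 | 0.1759 | 0.864–0.910 |
| 6.0 | $J_2$ | 14 | 0.4046 | 0.0929 | 0.0402 | 0 | 0.0204 | 0.2071 | 0.857–0.901 |

For each sample the two fits differ by nearly a factor of 2 in $x_L$, yet their areas agree within about 4%. This agreement supports their use as representations of one measured curve. In what follows we take the smallest $z_A$ of each sample for lower limits, and the largest for upper limits.

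## IV. RESULTS AND DISCUSSION

### A. Eu distribution

The pair correlation at the distance of the $J$ bond is $\gamma_1=\bar z/12x$ if $J=J_1$, and $\gamma_2=\bar z/6x$ if $J=J_2$. A random distribution has $\gamma=1$, and the Warren-Cowley parameter is $x(\gamma-1)/(1-x)$. Equations (4) and (5) give Table II.

**Table II.** Limits obeyed in the single-$J$ model by every Eu distribution that reproduces the curves of Table I.

| $x$ (%) | $\gamma_1$, if $J=J_1$ | $\gamma_2$, if $J=J_2$ |
|---|---|---|
| 1.9 | 1.24–2.13 | 2.48–2.84 |
| 2.6 | 1.35–2.38 | 2.71–3.17 |
| 6.0 | 1.19–2.05 | 2.38–2.73 |

An excess of bonds is therefore necessary. It cannot be avoided by rearranging the random number of bonds into clusters of other sizes or shapes. In particular, the large enhancement needed for $J=J_2$ is not an artifact of the local-concentration picture. The 7% uncertainty in $J$ changes $z_A$ by about 8%, which does not remove the excess.

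Suppose, as a special case, that the bunching is due to a concentration that varies slowly on the atomic scale. Then $\gamma-1$ is the relative variance of that concentration. Table II requires at least 0.24, 0.35 and 0.19 for $J=J_1$, and at least 1.38 for $J=J_2$. The microprobe results of Ref. 1 give only 0.03, 0.19 and 0.001. These figures quantify the earlier conclusion that variations exist below the microprobe resolution.

The sum rule also tests the treatment of large clusters. An exact curve for a random $J_2$ alloy must have $z_A\le6x_L$, that is, at most 0.282, 0.420 and 0.840. The three $J_2$ curves in Table I all exceed these values, so the empirical ramp overestimates the area in that model.

### B. Effect of other interactions

Equation (3) states what would be needed to restore a random distribution.

*Other exchange constants.* For a random alloy with $V=0$, Eq. (9) at $T=0$ becomes

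$$\frac{z_A}{x}\le\sum_r Z_r\frac{|J_r|}{|J|},\tag{15}$$

where the sum is over the AF neighbor shells and $Z_r$ is the number of sites in shell $r$. Ferromagnetic constants, of any size, cannot help.

Reference 1 found that no other AF constant exceeds $|J|/3$. With both $J_1$ and $J_2$ included, the right side of Eq. (15) is then at most 14 if $J=J_1$, and at most 10 if $J=J_2$. The left side is at least 14.8, 16.2 and 14.2. A random distribution with $J=J_2$ is excluded by a wide margin. With $J=J_1$ it is clearly excluded for $x=2.6\%$, while for the other two samples the margin is within the uncertainties.

*Arbitrary residual interactions.* Now put everything except the $J$ bonds into $V$. A random alloy has $\bar z\le12x$ for either identity of $J$. The fitted curves have $1-m\le1-P_1$ for $h>0$, so $I(1+\delta)\ge I(1)-\delta(1-P_1)$. By Eq. (3), randomness requires

$$I_V(\delta)\ge7(z_A-12x)-\delta(1-P_1)\qquad\text{for all }\delta\ge0.\tag{16}$$

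The right side remains positive up to at least $\delta=1.52$, 2.21 and 1.61, or about 3.0, 4.4 and 3.2 kOe. At $\delta=1$ (2 kOe) it is at least 0.13, 0.42 and 0.36. The residual interactions alone would have to leave this much area above 2 kOe. In Ref. 1 the singles appeared to be saturated at about 2 kOe. That is evidence against such interactions, but it is not a measurement of $I_V$.

*Single-ion anisotropy.* Inserting Eq. (13) into Eq. (16) and optimizing $\delta$ gives

$$\Delta\ge7(z_A-12x)\sqrt{\frac{S}{1-P_1}}.\tag{17}$$

Anisotropy alone can thus imitate the bunching only if the rms splitting is at least 0.37, 0.64 and 0.61 K in the three samples. For comparison, the cubic EPR parameter $b_4\approx0.13$ GHz [10] corresponds to a splitting $32b_4\approx0.2$ K, which is too small. Splittings of 1–10 K, as proposed in Ref. 4, are above the threshold and are not excluded by this test.

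### C. Curie-Weiss temperature and the identity of $J$

For isotropic exchange and any distribution, the Curie-Weiss temperature is $k_B\theta=\frac23S(S+1)N^{-1}\sum_{i\ne j}J_{ij}$. If all the exchange is AF, then

$$z_\theta\equiv\frac{3k_B|\theta|}{2S(S+1)|J|}=\bar z,$$

and Eq. (9) at $T=0$ requires $z_A\le z_\theta$.

The data of Ref. 1 violate this condition. For $x=6.0\%$ the area requires $|\theta|\ge2.37$ K, whereas the reported value is 1.9 K. The ratio $z_A/z_\theta$ is 1.25 or more. The less accurate results for $x=1.9$ and 2.6% give about 1.5 and 1.2. These ratios are nearly independent of the value adopted for $J$.

No Eu distribution, bunched or not, reconciles the two measurements if the exchange is purely AF and $V=0$. Provided that the fits represent the data, at least one of the following must hold:

1. The reported $|\theta|$ is below the true high-temperature value.
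2. Ferromagnetic exchange is present. For $x=6.0\%$, and with no other correction, its sum over the neighbors of an ion must average at least 0.045 K.
3. Anisotropic interactions supply part of the area.

Once this discrepancy is resolved, the same ratio offers a test of the identity of $J$ that makes no assumption about the distribution. In the single-$J$ model, Eqs. (4) and (5) give

$$\frac{13}{14}\le\frac{z_A}{z_\theta}\le1\quad(J=J_2),\qquad\qquad\frac{13}{21}\le\frac{z_A}{z_\theta}\le1\quad(J=J_1).\tag{18}$$

The ratio is 110/147 for a CT and 2/3 for a tetrahedron, and these clusters exist only for NN bonds. A measured ratio below 13/14 would establish $J=J_1$. A larger ratio would be inconclusive, so the test calls for a sample rich in such clusters and for an accurate $\theta$.

With the existing data the identification $J=J_1$ remains tentative. Within the single-$J$ model, however, the alternative now has a definite and testable consequence: the NNN pair correlation would have to lie between about 2.4 and 3.2 in all three samples.

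## References

1. E. ter Haar, V. Bindilatti, N. F. Oliveira Jr., G. H. McCabe, Y. Shapira, Z. Golacki, S. Charar, M. Averous, and E. J. McNiff Jr., "Eu-Eu exchange interaction and Eu distribution in Pb₁₋ₓEuₓTe from magnetization steps," arXiv:cond-mat/9707134.
2. Y. Shapira and V. Bindilatti, J. Appl. Phys. **92**, 4155 (2002).
3. Y. Shapira and V. Bindilatti, arXiv:cond-mat/0609701; see also the companion paper, arXiv:cond-mat/0609715.
4. M. Górska, A. Łusakowski, A. Jędrzejczak, Z. Gołacki, R. R. Gałązka, J. R. Anderson, and H. Balci, "Magnetic contribution to the specific heat of Pb₁₋ₓEuₓTe," arXiv:cond-mat/0511338.
5. J. M. Cowley, Phys. Rev. **77**, 669 (1950).
6. A. Apte, O. Parekh, and J. Sud, "Conjectured bounds for 2-local Hamiltonians via token graphs," arXiv:2506.03441.
7. A. Bakshi, A. Basu, P. Kothari, and A. Li, "Sharp bounds on the eigenvalues of Kikuchi graphs and applications to Quantum Max Cut," arXiv:2605.14994.
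8. E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
9. M. F. Sykes, D. S. Gaunt, and M. Glen, J. Phys. A **9**, 1705 (1976).
10. X. Gratens *et al.*, Phys. Rev. B **56**, 8199 (1997). This value is used only for comparison and enters none of the bounds.
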